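\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\title{On arbitrary sets defining few ordinary hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Swanepoel described the sets in real projective $d$-space, $d\ge4$, that span few ordinary hyperplanes, assuming that any $d$ of the points span a hyperplane. We remove this assumption. An arbitrary set of $n$ points with at most $K\binom{n-1}{d-1}$ ordinary hyperplanes either has $\Omega_d(n)$ points on a hyperplane, or differs in $O_d(K)$ points from a coset on an elliptic normal curve or a rational acnodal curve. No relation between $K$ and $n$ is needed, and for $K=o(n)$ we find the sharp constant. As a consequence, we determine the minimum number of ordinary hyperplanes among all sets that have only a small proportion of their points on any hyperplane. The proof combines the triangular grids of Green and Tao with the Guth--Katz theorem, Freiman's theorem and heights in a number field.
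\end{abstract}

\section{Introduction}

A line is \emph{ordinary} for a finite planar set if it contains exactly two of its points. By the Sylvester--Gallai theorem such a line exists unless the set is collinear, and Green and Tao \cite{GT} showed that a set with few ordinary lines is close to a cubic curve. We study the following analogue in higher dimensions.

\begin{definition}
An \emph{ordinary hyperplane} of a finite set $P\subset\RP^d$ is a hyperplane that contains exactly $d$ points of $P$ and is spanned by them.
\end{definition}

Motzkin \cite{Mot} observed that ordinary hyperplanes need not exist, and he and Hansen \cite{Han} worked with a weaker notion. The later work of Purdy and Smith \cite{PS}, Ball \cite{Ball}, Ball and Monserrat \cite{BM}, and Ball and Jimenez \cite{BJ} assumes instead that $P$ is in \emph{general position}, meaning that any $d$ of its points span a hyperplane.

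By a \emph{coset} we mean a set $H\oplus x$ with $(d+1)x\in H$, where $H$ is a finite subgroup of the smooth real points of an elliptic normal curve or a rational acnodal curve of degree $d+1$. Lin and Swanepoel \cite[Theorem~1.1]{LS} proved the following for $d\ge4$ and $n\ge C\max\{(dK)^8,d^32^dK\}$. If $n$ points in general position span at most $K\binom{n-1}{d-1}$ ordinary hyperplanes, then up to $O(d2^dK)$ points they lie in a hyperplane or form a coset. Our main result is a structure theorem for arbitrary sets.

\begin{theorem}\label{main}
For every $d\ge4$ and $\eps>0$ there is $c>0$ with the following property. Let $P$ be any set of $n$ points in $\RP^d$ that spans at most $K\binom{n-1}{d-1}$ ordinary hyperplanes, where $0\le K\le cn$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some hyperplane contains at least $cn$ points of $P$.
\item[(ii)] $P$ is obtained from a coset by deleting $a$ points and adding $b$ points, where
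\[1+\frac ad+b\le(1+\eps)K.\]
\end{enumerate}
\end{theorem}

For $K>cn$, every set is trivially within $O_d(K)$ points of a coset, so the theorem covers the whole range of $K$. The inequality in (ii) is sharp up to the factor $1+\eps$, by Lemma~\ref{count}.

In (i) we cannot ask for almost all points to lie in a hyperplane. Indeed, $n$ points spread evenly over $d-1$ generic lines span no ordinary hyperplane, and no hyperplane contains more than $2n/3+O_d(1)$ of them. In general position this does not happen, and we recover the dichotomy of \cite{LS} with the optimal range and error term.

\begin{theorem}\label{general}
If $P$ is in general position and $n\ge1/c$, then \textup{(i)} can be replaced by the statement that all but at most $(1+\eps)K$ points of $P$ lie in a hyperplane.
\end{theorem}

Our last result extends \cite[Theorem~1.2]{LS}. In particular, it shows that ordinary hyperplanes exist whenever no hyperplane contains more than a small proportion of the points.

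\begin{theorem}\label{minimum}
For every $d\ge4$ there is $c>0$ such that, for sufficiently large $n$, the minimum number of ordinary hyperplanes among sets of $n$ points in $\RP^d$ with fewer than $cn$ points on each hyperplane is
\[\binom{n-1}{d-1}-O_d\bigl(n^{\lfloor(d-1)/2\rfloor}\bigr).\]
This minimum is attained only by cosets.
\end{theorem}

Unlike the constants in \cite{LS}, our constant $c$ is not explicit. We do not classify the sets in case (i), and our argument does not cover $d=3$.

\subsection*{Relation to previous work}
As in \cite{Ball,LS3,LS}, we project from points of $P$. Without general position such a projection may identify many points, and an ordinary line of the image need not come from an ordinary hyperplane. We show in Section~\ref{structure} that this happens often only if a positive proportion of $P$ lifts to a set of vectors with small doubling. Here we use that lines in $4$-space meet less often than lines in $3$-space, as in Guth and Zahl \cite{GZ}. Ordinary lines in space have been studied by other means by de Zeeuw \cite{dZ} and by Kroeker and Lund \cite{KL}.

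In Section~\ref{doubling} we show that small doubling produces many ordinary hyperplanes. We use Solymosi's consecutive rays \cite{Sol}, the codimension-two principle behind Ekedahl's sieve \cite{Eke}, and a locally compact model in the spirit of Hrushovski \cite{Hru}.

These arguments leave a planar set with $o(n^2)$ ordinary lines, which is outside the range of the structure theorems of \cite{GT}. We treat it in Section~\ref{plane}, starting from their triangular grids. For planar sets of bounded collinearity see also \cite{Col}. Cuttings have been used to study extremal incidence structures in \cite{CSY}, and our count of dyadic intervals is the one familiar from compressed quadtrees \cite{CK}. Once the points are on a curve, we rely on \cite{LS3,LS,RSZ}. Makhul and Swanepoel \cite{MS} have recently studied $(d+1)$-point hyperplanes without general position, for sets assumed to lie on a curve of bounded degree.

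\section{Notation and tools}

\subsection{Ultraproducts}
We argue by contradiction and work in an ultraproduct of counterexamples. Thus $n$ is an infinite integer and points have coordinates in ${}^*\R$, although we still write $\RP^d$. Point sets are internal, constants and degrees of varieties are standard, and \emph{finite} means of standard size. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, $A\asymp B$ if $A\lesssim B\lesssim A$, and $A=o(B)$ if $A/B$ is infinitesimal.

If $|Q|\lesssim n$, we give $Q^k$ the Loeb measure that comes from counting measure divided by $n^k$. A measurable set is \emph{large} if it has positive measure, and \emph{null} otherwise. Every large set contains a large internal set, a countable union of null sets is null, and Fubini's theorem holds.

A variety is \emph{heavy} if it contains $\gtrsim n$ points of the set under discussion. A tuple of points is \emph{free} if it is independent and its span contains no other point of the set. A \emph{lift} of a point $p$ is a vector $x$ with $[x]=p$.

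\subsection{Incidences}
By the Szemer\'edi--Trotter theorem \cite{ST}, at most $O(m^2/k^3+m/k)$ lines contain $k\ge2$ or more of $m$ given points, and dually. Hence $O(m^2/k+mk')$ pairs of the points lie on lines with between $k$ and $k'$ points.

We use two results of Guth and Katz \cite{GK}. First, if at most $\sqrt N$ of $N$ lines in $\R^3$ lie in any plane or regulus, then the lines have $O(N^{3/2})$ intersection points. Second, for a multiset of $m$ points in $\R^4$ and any $D$, the complement of some hypersurface of degree at most $D$ splits into $O(D^4)$ open cells with $O(m/D^4)$ points in each.

We also use hierarchical cuttings \cite{Cha}. There is a constant $\rho>1$ such that, for any $m$ lines, there are successively finer subdivisions $\Xi_0=\{\R^2\},\Xi_1,\dots$ of the plane into possibly unbounded triangles, where $|\Xi_j|=O(\rho^{2j})$ and at most $m/\rho^j$ lines meet the interior of each cell of $\Xi_j$.

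\begin{lemma}\label{light}
Let $Q$ be a multiset of $\lesssim n$ points in $\RP^r$ with no heavy hyperplane, in which almost every point has finite multiplicity. For $k\le r$, almost every $k$-tuple is independent and its span contains finitely many points of $Q$, counted with multiplicity.
\end{lemma}

\begin{proof}
Independence is clear. For the rest we use induction on $k\ge2$. Project from a typical $(k-2)$-tuple and then generically to a plane. Give each image point the size of its fibre as weight. By induction, almost every point of $Q$ has finite weight.

Choose constants $C_1,C_2,C_3$, each large in terms of the previous one. Few pairs of $Q$ involve a weight above $C_1$, so discard them. Of the remaining pairs, $O(C_1^2n^2/C_2)+o(n^2)$ have the same image or lie on a line with more than $C_2$ image points. Of those then left, $O(C_1C_2n^2/C_3)$ are collinear with one of the $O(n/C_3)$ points of weight above $C_3$. Every other pair lies on a line of total weight at most $C_2C_3$.
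\end{proof}

\subsection{Sumsets}
A \emph{progression} of rank $N$ is a set $z+\phi(B)$, where $\phi$ is a homomorphism on $\Z^N$ and $B$ is the box $\prod_i[-L_i,L_i]$. If all $L_i$ are infinite, then a flat not containing the progression contains a proportion $o(1)$ of it, as one sees by translating along a generator.

The following facts about sets $X$ of vectors are in \cite{TV}.
\begin{itemize}
\item If $|X+X|\lesssim|X|$, then $|X-X|\lesssim|X|$, and $X$ lies in a progression of finite rank with $|B|\lesssim|X|$ (Freiman). Also $X$ contains $\gtrsim|X|^2$ three-term arithmetic progressions (Roth and Varnavides, with Ruzsa's modelling lemma).
\item A progression on which $\phi$ is not injective lies in one of smaller rank whose box is larger by at most a constant factor.
\item If $x_1+x_2=x_3+x_4$ has $\gtrsim|X|^3$ solutions in $X$, then some $X'\subset X$ has $|X'|\gtrsim|X|$ and $|X'+X'|\lesssim|X|$ (Balog--Szemer\'edi--Gowers).
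\end{itemize}

\begin{lemma}\label{rays}
Let $Y$ be a set of real vectors with $|Y+Y|\lesssim|Y|$ and with $o(|Y|)$ points on each line through the origin. Then almost every point of $Y$ lies on a line through the origin that contains finitely many points of $Y$.
\end{lemma}

\begin{proof}
Project generically to a plane. List the rays in one quadrant that contain at least $T$ points in angular order, and let them contain $m_1,m_2,\dots$ points. Sums of points on consecutive rays are distinct, so $\sum m_im_{i+1}\le|Y+Y|$. Hence $\sum m_i\le|Y+Y|/T+o(|Y|)$. Now let $T\to\infty$.
\end{proof}

\subsection{Projections of curves}\label{curves}
Let $\gamma$ be an irreducible non-degenerate curve of degree $e$ in complex projective $r$-space, $r\ge3$. By the general position theorem \cite[Chapter~III, \S1]{ACGH}, the span of $r-1$ general points of $\gamma$ contains no other point of $\gamma$ and none of the tangents at these points. So projection from $r-2$ general points of $\gamma$ is birational onto a plane curve of degree $e-r+2$.

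Now let $r=d\ge4$, $e=d+1$ and $p\notin\gamma$. Projection from $p$ is birational on $\gamma$, since otherwise the image would have degree at most $(d+1)/2<d-1$. Applying the previous paragraph to the image gives two facts.
\begin{enumerate}
\item[(a)] Projection from $p$ and $d-3$ general points of $\gamma$ maps $\gamma$ birationally onto a plane quartic.
\item[(b)] Projection from $d-2$ general points of $\gamma$ does not map $p$ into the closure of the image of $\gamma$.
\end{enumerate}

\section{Few ordinary lines}\label{plane}

\begin{prop}\label{planar}
Let $Q\subset\RP^2$ have $\asymp n$ points, no heavy line, and $o(n^2)$ ordinary lines. Then almost all of $Q$ lies on an irreducible cubic.
\end{prop}

Consider the arrangement of dual lines $p^*$, $p\in Q$, in an affine chart containing all its vertices. An edge is \emph{bad} if one of its endpoints is not on exactly three lines, or one of its two faces is not a triangle. There are at most $16$ times as many bad edges as ordinary lines \cite[Lemma~3.1]{GT}. A vertex on no bad edge has degree six. So for some infinite $R$, only $o(n^2)$ vertices are within graph distance $R$ of a bad edge. Call the other vertices \emph{regular}. By Lemma~\ref{light}, almost all pairs of lines meet in a regular vertex.

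Around a regular vertex $v$ the arrangement is a triangular lattice. That is, there are distinct points $p_i,q_j,r_l\in Q$, for $i,j,l\in\Z$, such that $p_i^*,q_j^*,r_l^*$ meet whenever $i+j+l=0$, and these vertices are adjacent as in the lattice, with $v$ at the origin. We call these points the \emph{grid} of $v$. They lie on a cubic $\Gamma(v)$ by \cite[Section~4]{GT}.

Suppose that $\Gamma(v)$ contains a line $\lambda$. All but finitely many of the collinear triples $p_i,q_j,r_l$ have exactly one point on $\lambda$. So each linear component contains infinitely many points of $Q$, and is not the line of a triple. Hence every triple has exactly one point on $\lambda$. The indicator function $\chi$ of $\lambda$ then satisfies $\chi(p_i)+\chi(q_j)+\chi(r_l)=1$, which forces it to be constant on each of the three sequences.

Thus each sequence lies on a single component. The cubic $\Gamma(v)$ is unique, and is the same for adjacent regular vertices. There are three types of regular vertices.
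\begin{itemize}
\item \emph{Curved}: an irreducible conic or cubic contains at least two of the sequences.
\item \emph{Triangular}: the sequences lie on the sides of a triangle. By Menelaus' theorem each is a geometric progression, in a coordinate taking the values $0$ and $\infty$ at the corners.
\item \emph{Concurrent}: the sequences lie on three lines through a point $o$. Each is an arithmetic progression, in a coordinate taking the value $\infty$ at $o$.
\end{itemize}
Seen from any $q_j$, the points $p_i$ and $p_{i+1}$ lie on consecutive lines. It follows that
\begin{equation}\label{consec}
\text{on a line or conic of $\Gamma(v)$, successive terms are consecutive points of $Q$.}
\end{equation}

\begin{lemma}\label{concurrent}
There are $o(n^2)$ concurrent vertices.
\end{lemma}

\begin{proof}
Suppose not. On each line of the arrangement fix an affine coordinate, and call a dyadic interval \emph{branching} if both its halves contain an irregular vertex. A line has no more branching intervals than irregular vertices, so there are $o(n^2)$ branching intervals in all.

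For a constant $C$, call an edge of length $s$ \emph{$C$-crowded} if, for some $t\ge1$, at least $t/C$ branching intervals of its line, with lengths in $[s/C,Cs]$, lie within distance $ts$ of it. Apply Vitali's covering lemma to the edges on one line with $2^m\le s<2^{m+1}$. It bounds the number of crowded ones by $O_C(1)$ times the number of branching intervals of the relevant lengths. Summing over $m$ and over the lines shows that $o(n^2)$ edges are $C$-crowded.

Extend the three progressions of a concurrent vertex $v$ to all indices in ${}^*\Z$, whether or not the new points belong to $Q$. With $o^*$ at infinity, their dual lines form an affine triangular lattice. Let $D$ be the set of concurrent vertices with this same extended grid. The sets $D$ partition the concurrent vertices. By the maximal inequality in each lattice, we can choose $v$ at infinite distance from all irregular vertices so that, for each $C$, the endpoints of $C$-crowded edges that lie in $D$ make up a proportion $o(1)$ of every hexagon
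\[\mathcal H_k=\{(i,j,l):i+j+l=0,\ |i|,|j|,|l|\le k\}.\]

Fix a small constant $\eta>0$, and let $k$ be maximal with $|D\cap\mathcal H_k|\ge(1-\eta)|\mathcal H_k|$. Then $k$ is infinite, and
\begin{equation}\label{missing}
|\mathcal H_k\setminus D|=(\eta-o(1))|\mathcal H_k|.
\end{equation}
The lattice lines $p_i^*,q_j^*,r_l^*$ cut $\mathcal H_k$ in \emph{chords} of between $k+1$ and $2k+1$ points. Call a chord \emph{full} if at least half of it lies in $D$. Only $O(\eta k)$ chords are not full. A \emph{gap} is the closed segment between consecutive points of a chord.

We claim that, for each constant $\delta>0$, only $o(k)$ full chords have $\delta k$ gaps containing an irregular vertex. The points of such a chord have coordinates $\alpha+\beta j$ or $\alpha+\beta/(j-j_0)$. Discard the gaps with $|j-j_0|\le\delta k/20$. The other gaps all have length $\asymp s$ for some $s$, and lie in an interval of length $\lesssim ks$. Thus $\gtrsim k$ dyadic intervals of length about $s$ contain an irregular vertex. A bounded number of levels higher up they have at most half as many ancestors, so there are $\gtrsim k$ branching intervals at the levels in between. Each retained gap that starts in $D$ is an edge, and it is therefore $C$-crowded with $C=C(\delta)$. There are $\gtrsim k$ such gaps on the chord, so the claim follows from the choice of $v$.

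Let $A$ and $B$ be the lines containing the $p_i$ and the $q_j$, and consider a point $w$ of $\mathcal H_k$ on full chords $p_i^*$ and $q_j^*$. For almost all such $w$, no gap on $p_i^*$ at finite distance from $w$ contains an irregular vertex, and there are three further full chords $q_{j'}^*$ with $j'-j$ finite. Then $w$ is regular and $\Gamma(w)$ contains four points of $B$, so it contains $B$. By symmetry it contains $A$.

By \eqref{consec}, two of the sequences of $w$ are $(p_{i+t})_t$ and $(q_{j\pm t})_t$. So either $w\in D$, or the third line of the arrangement through $w$ passes through all the points $p_{i+t}^*\cap q_{j+t}^*$. In the second case we call this line a \emph{diagonal}. The same holds for the other two pairs of directions. In particular, almost every point on three full chords lies in $D$.

A diagonal contains no point of $D$, and all but $O(\eta k)$ of its points in $\mathcal H_k$ lie on three full chords. Therefore, for a large absolute constant $C$, the diagonals with more than $C\eta k$ points in $\mathcal H_k$ cover a null part of it. The shorter diagonals lie near the corners of the hexagon and cover $O(\eta^2k^2)$ points. Finally, $O(\eta^2k^2)$ points lie on two chords that are not full. Thus $|\mathcal H_k\setminus D|=O(\eta^2k^2)$ with an absolute constant, which contradicts \eqref{missing}.
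\end{proof}

\begin{lemma}\label{heavycurve}
Some irreducible conic or cubic is heavy.
\end{lemma}

\begin{proof}
We attach subsets of $Q$, called \emph{pieces}, to the curved and triangular vertices. A curved vertex has one piece, consisting of the points of $Q$ on its conic or cubic. A triangular vertex has a piece $S(o,o')$ for each two corners $o,o'$ of its triangle. It consists of the middle terms of all runs of five consecutive points of $Q$ on the line $oo'$ that form a geometric progression with respect to $o,o'$. Such a run determines $\{o,o'\}$, so distinct pieces share at most nine points.

Consider a region met by at most $M$ lines, with $M$ sufficiently large. The \emph{weight} of a piece is the number of its dual lines meeting the region, and the weight of a vertex is the least weight of its pieces. By inclusion and exclusion, the pieces of weight at least $M^{0.8}$ have total weight at most $2M$. We claim that, for $t\le M$,
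\begin{equation}\label{medium}
\text{the region contains $O(M^{3/2}t^{1/2})$ vertices of weight between $M^{0.8}$ and $t$.}
\end{equation}
A conic or cubic of weight $s$ accounts for at most $s^2$ vertices, giving at most $2Mt$ in all. A triangle with weights $s_1\le s_2\le s_3$ accounts for at most $s_1s_2\le t^{1/2}(s_1s_2s_3)^{1/2}$ vertices. The sum of $(s_1s_2s_3)^{1/2}$ over triangles is $O(M^{3/2})$, since the trace of the cube of a symmetric matrix is at most the cube of its Frobenius norm. This proves \eqref{medium}.

Take a hierarchical cutting, put $M_j=|Q|/\rho^j$, and stop at a level $J$ where $M_J$ is finite but large. Discard the $O(n^2/M_J)$ vertices on cell boundaries. For a remaining curved or triangular vertex $v$, let $s_j(v)$ be its weight in its cell of $\Xi_j$.

All vertices in the cell of $v$ in $\Xi_J$ are at finite distance from $v$, so each lies on a line from each piece of $v$. This cell therefore has at most $M_Js_J(v)$ vertices, and $O(n^2M_J^{-0.1})$ vertices have $s_J(v)<M_J^{0.9}$. If $s_{j+1}(v)\ge M_{j+1}^{0.9}$, then $s_j(v)\ge M_j^{0.8}$. By \eqref{medium}, only $O(n^2M_j^{-0.05})$ such vertices have $s_j(v)<M_j^{0.9}$.

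These losses sum to $O(n^2M_J^{-0.05})$. So by Lemma~\ref{concurrent}, $\gtrsim n^2$ vertices have $s_0(v)\ge|Q|^{0.9}$. By \eqref{medium} for the whole plane, some piece has $\gtrsim n$ points. It does not lie on a line, because no line is heavy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{planar}]
Let $\sigma$ be given by Lemma~\ref{heavycurve}, and put $S=Q\cap\sigma$. For almost all $(p,q)\in S\times Q$, the vertex $v=p^*\cap q^*$ is regular, and infinitely many lines dual to $S$ cross $q^*$ at finite distance from $v$. Thus $\sigma\subset\Gamma(v)$. If $\sigma$ is a cubic, then $q\in\sigma$ and we are done.

Suppose that $\sigma$ is a conic. For almost all $p,q\in S$ we have $\Gamma(v)=\sigma\cup\lambda$, with the $p_i$ and $q_j$ on $\sigma$. The product of the involutions of $\sigma$ centred at $r_0$ and $r_{-1}$ sends $p_i$ to $p_{i+1}$, and its complex fixed points form $\sigma\cap\lambda$. By \eqref{consec}, $p$ determines this map up to inversion, and hence determines $\lambda$. For a typical $p$, the third points on the lines $pq$ then make $\lambda$ heavy, a contradiction.
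\end{proof}

\section{Sets of small doubling}\label{doubling}

\begin{prop}\label{lattice}
Let $P\subset\RP^d$ have $n$ points and no heavy hyperplane. If $\gtrsim n$ of its points have lifts that form a set $X$ with $|X+X|\lesssim n$, then $P$ spans $\gtrsim n^d$ ordinary hyperplanes.
\end{prop}

We first show that the linear relations among such points have algebraic coefficients. Here \emph{algebraic} means standard and algebraic over $\Q$.

\begin{lemma}\label{ratio}
Let $Y\subset{}^*\R^2$ satisfy $|Y+Y|\lesssim n$. Suppose we are given pairs $y_i,\lambda_iy_i\in Y\setminus\{0\}$ on $\gtrsim n$ distinct lines through the origin. Then some $\lambda_i$ is algebraic.
\end{lemma}

\begin{proof}
Suppose not. Passing to $Y\cup-Y$, we may assume that all pairs lie in the upper half-plane. For finite $t$, group them into blocks of $t$ consecutive rays. The sumsets of different blocks are disjoint, so some block has at most $Ct$ sums, with $C$ independent of $t$. Embed the field generated by this block in $\C$.

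Take an ultraproduct of these blocks as $t\to\infty$. We obtain an infinite $t$ and pairs $y_i,\lambda_iy_i\in{}^*\C^2$, $i\le t$, with $\lesssim t$ sums, where the $y_i$ are pairwise independent and no $\lambda_i$ lies in $k={}^*\overline{\Q}$. Apply Freiman's theorem and fix the coordinates along the finite sides of the box. For $\gtrsim t$ indices we get
\[y_i=z+\phi(a_i),\qquad\lambda_iy_i=z'+\phi(a_i'),\]
where $a_i,a_i'$ lie in a box $B\subset{}^*\Z^N$ with infinite sides and $|B|\lesssim t$.

Adjoin to $k$ the entries of $z,z'$ and the $\phi(e_m)$, and choose a transcendence basis. The algebraic closures $k'$ of the fields obtained by omitting one basis element intersect in $k$. So it suffices to show, for each such $k'$, that $\lambda_i\in k'$ for all but $o(t)$ indices.

Over $k'$, our entries generate the function field of a smooth projective curve, and this field contains every $\lambda_i$. For a place $v$ of the curve put
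\[\rho_v(y)=\max_m|\det(\phi(e_m),y)|_v.\]
The vector $\bigl(\det(\phi(e_m),z+\phi(a))\bigr)_m$ is an affine function of $a\in(k')^N$. It is not identically zero, and its linear part is an alternating matrix. Let $\rho_v$ be the largest absolute value of its coefficients. A non-zero alternating matrix has rank at least two, so $\rho_v(z+\phi(a))=\rho_v$ outside an affine subspace that is empty or has codimension at least two. As $v$ runs over the curve, these subspaces sweep out a set contained in a hypersurface, which contains $o(t)$ points of $B$. Define $\rho_v'$ in the same way from $z'$.

Thus all but $o(t)$ indices satisfy $\rho_v(y_i)=\rho_v$ and $\rho_v(\lambda_iy_i)=\rho_v'$ for every $v$. For these indices $|\lambda_i|_v=\rho_v'/\rho_v$. Fix such an $i$ and a place $v$. For all but $o(t)$ indices $j$,
\[|\det(y_j,y_i)|_v=|\det(\phi(a_j-a_i),y_i)|_v=\rho_v,\]
and likewise $|\det(\lambda_jy_j,\lambda_iy_i)|_v=\rho_v'$. Hence $|\lambda_i\lambda_j|_v=\rho_v'/\rho_v$, and so $|\lambda_i|_v=1$. Thus $\lambda_i$ has no zeros or poles, and lies in $k'$.
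\end{proof}

For the rest of this section we assume the hypotheses of Proposition~\ref{lattice}. Choose a progression $z+\phi(B)$ of least rank $N$ that has $|B|\lesssim n$ and contains a large subset of $X$. By minimality, all $L_i$ are infinite and $\phi$ is injective on each constant dilate of $B$. Put
\[\G=\{\phi(a):a\in{}^*\Z^N\otimes\Q,\ |a_i|\lesssim L_i\text{ for all }i\},\qquad\X=z+\G.\]
The set $\X$ is a countable increasing union of progressions of size $\asymp n$, which we call \emph{boxes}, and it carries the corresponding Loeb measure. It spans ${}^*\R^{d+1}$, so every hyperplane meets it in a null set.

If a large subset of $\G$ consists of lifts of points of $P$, then it represents $\gtrsim n$ points by Lemma~\ref{rays}. In that case $\G$ spans ${}^*\R^{d+1}$, and we replace $z$ by $0$. So we may assume that
\begin{equation}\label{infinity}
z=0,\quad\text{or $z\notin\G$ and almost no element of $\G$ is a lift of a point of $P$.}
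\end{equation}

Let $F$ be the field of real algebraic numbers $\lambda$ with $\lambda\G\subset\G$. By saturation, $\lambda\phi(B)$ lies in a box of $\G$. So by injectivity and internal induction, $\lambda$ acts on the coordinates $a$ by a matrix over ${}^*\Z\otimes\Q$ with entries of size $\lesssim L_i/L_j$. This makes ${}^*\Q^N$ a vector space over ${}^*\Q(\lambda)$. Hence $F$ is a number field, and $s=N/[F:\Q]$ is at least the dimension of the span of $\G$.

The standard parts of the $a_i/L_i$ and the residues of the $a_i$ define a map from $\G$ to the adelic space $\A_\Q^N$, which carries Loeb measure to a Haar measure. The matrices above act on $\A_\Q^N$ with unchanged characteristic polynomials, which identifies it with $\A_F^s$. If $z\ne0$, we extend the map by sending $\lambda z+g$ to $(\lambda,g)$. In both cases we obtain an $F$-linear map
\[Fz+\G\longrightarrow\A_F^r,\qquad r\ge d+1,\]
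under which $\X$ is Haar distributed in the whole space or in the affine hyperplane with first coordinate $1$.

\begin{lemma}\label{coefficients}
For almost all $x_1,\dots,x_d\in\X$, the span $\spn{x_1,\dots,x_d}$ meets each box in a finite set. Each point of $P$ in this span has a lift in $\sum Fx_i$, and each element of $\X$ in it lies in $\sum Fx_i$.
\end{lemma}

\begin{proof}
Fix a box $\X_0$. By Lemma~\ref{rays}, Lemma~\ref{light} applies to the multiset formed by $P$ and $\X_0$. This gives the first statement.

Suppose that each tuple in a large internal subset of $\X_0^d$ has a point $y=[\sum\lambda_ix_i]$ of $P\cup[\X_0]$ in its span, with $(\lambda_i)$ not proportional to a vector over $F$. We may assume that $\lambda_1=1$, that the support of $(\lambda_i)$ is constant, and that the span contains boundedly many elements of $\X_0$.

Let $i\ne1$ be in the support. In any large subset of the tuples, we can fix $y$ and the $x_j$ with $j\ne1,i$ and retain $\gtrsim n$ pairs $(x_1,x_i)$. In the plane obtained by factoring out the fixed vectors we have $x_1=-\lambda_ix_i$, and these pairs occupy $\gtrsim n$ lines. So by Lemma~\ref{ratio}, $\lambda_i$ is almost always algebraic. We pass to a large subset on which all the $\lambda_i$ are constant.

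The set $Y=\sum\lambda_i\X_0$ is a progression with infinite sides, and the fibres of the map $\X_0^d\to Y$ have size $\lesssim n^d/|Y|$. Our tuples therefore map onto a positive proportion of $Y$ that has $\lesssim n$ directions. By Lemma~\ref{rays}, $|Y|\lesssim n$, and so $|\phi(B)+\lambda_i\phi(B)|\lesssim n$.

Let $T$ be a large constant and $g\in\phi(B/T)$. The sets $\phi(B)+j\lambda_ig$, $0\le j\le T$, cannot be disjoint, so $\lambda_ig\in\G$. These $g$ span $\G$ over $\Q$, so $\lambda_i\in F$, a contradiction.

We have shown that every point of $P\cup[\X]$ in the span has a lift in $\sum Fx_i$. Finally, let $u=\sum\mu_ix_i\in\X$ with $\mu_j\ne0$, and take $i\ne j$. Both $u$ and $(u+x_i)/2$ lie in $\X$, so $\mu_i/\mu_j$ and $(\mu_i+1)/\mu_j$ lie in $F$. Hence $\mu_j\in F$.
\end{proof}

Let $S$ be the large set of elements of $\X$ that are lifts of points of $P$. After removing a null set, $y\mapsto[y]$ is finite-to-one on the part of $S$ in each box, and proportional elements of $S$ have their ratio in $F$.

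\begin{lemma}\label{single}
For every large $U\subset\X^{d-1}$, there is a large set of $(x,y)\in U\times S$ for which $[y]$ is the only point of $P$ in $\spn{x,y}\setminus\spn x$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{coefficients} and \eqref{infinity}, almost every $(x,y)\in U\times S$ has a \emph{partner}
\[y'=y+\lambda_1x_1+\dots+\lambda_{d-1}x_{d-1}\in F^*S,\qquad0\ne(\lambda_i)\in F^{d-1}.\]
Translations by $\G$ and multiplications by $F^*$ preserve measure, and $F$ is countable. So for fixed $x$, the partners of almost all $y$ avoid the $F^*$-multiples of any given null set. We may assume that $U$ is internal, that $U\subset\X_0^{d-1}$ for a box $\X_0$, and that $\spn x$ contains boundedly many elements of $\X_0$ for $x\in U$.

For $u$ in an exterior power of $\A_F^r$, let $h(u)=\prod_v\|u\|_v$ be the usual height. It uses Euclidean norms at the archimedean places and maximum norms at the others, normalised so that $h$ is invariant under $F^*$. It is finite, bounded on $\X_0$, and submultiplicative under wedge products of vectors. We write $x\wedge y$ for $x_1\wedge\dots\wedge x_{d-1}\wedge y$.

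Since $r\ge d+1$, the $x_i$ and a given non-zero vector are dependent modulo a prime of norm $q$ with probability $O(q^{-2})$, for all but finitely many primes. This bound is summable. At each of finitely many places we can use compactness of the space of directions. It follows that $h(x\wedge y)>0$ almost everywhere. It also follows that there is a constant $\kappa>0$ such that, for every $y$, we have $h(x\wedge y)\ge\kappa h(y)$ for at least half of all $x\in U$.

\emph{Case 1: $h$ is essentially unbounded on $S$.} Let $\tau(T)$ be the measure of the set of points $[y]$ with $y\in S$ and $h(y)>T$. It is positive and tends to $0$. Suppose that $h(y)>T$ and $h(x\wedge y)\ge\kappa h(y)$. Then every $F$-combination of $x$ and $y$ outside $\spn x$ has height greater than $\kappa'T$, for a constant $\kappa'>0$. This applies to $y'$. For large $T$ it also shows, by Lemma~\ref{coefficients}, that almost always all elements of $\X_0$ in $\spn{x,y}$ lie in $\spn x$.

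If $\lambda_i\ne0$, then $[y]$, $[y']$ and the $x_j$ with $j\ne i$ span $\spn{x,y}$, so they determine $x_i$ up to boundedly many choices. Counting the pairs $(x,[y])$ gives $\tau(T)\le C\tau(T)\tau(\kappa'T)$, with $C$ independent of $T$. This is false for large $T$.

\emph{Case 2: $h$ is essentially bounded on $S$.} Put
\[g(x)=\operatorname*{ess\,sup}_{y\in S}h(x\wedge y),\]
and fix a real place $w$ of $F$. As a function of the $w$-component of a single $x_i$, $g$ is a seminorm. So it is differentiable almost everywhere and, by homogeneity, almost everywhere on an affine hyperplane missing the origin. Fix a typical $x\in U$. Then $g(x)>0$, and all $d-1$ seminorms are differentiable at $x$, with differentials $\gamma_i$. We have $\gamma_i(x_i)=g(x)$ and $\gamma_i(x_j)=0$ for $j\ne i$.

For almost all $y$, the corresponding seminorms $h(\,\cdot\wedge y)$ are bounded by those of $g$ everywhere, since it suffices to check a countable dense set. Choose such a $y$ with $h(x\wedge y)\ge(1-\eps)g(x)$ and with a partner $y'$ that has the same property. Note that $x\wedge y'=x\wedge y$.

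Adding any real multiple of $y_w$ to the $w$-component of $x_i$ leaves $h(x\wedge y)$ unchanged, and so keeps $g$ at least $(1-\eps)g(x)$. Taking steps of length $\sqrt\eps$ in both directions gives $|\gamma_i(y)|\le\omega\|y\|_w$, where $\omega\to0$ as $\eps\to0$. The same holds for $y'$. Hence
\[|\lambda_i|_w\,g(x)=|\gamma_i(y'-y)|\le\omega(\|y\|_w+\|y'\|_w)\qquad\text{for all }i.\]
So the angle $\theta$ between $y_w$ and $y'_w$ tends to $0$ with $\eps$. But if $\lambda_i\ne0$, the product formula gives
\[(1-\eps)g(x)\le h(x\wedge y)=h\Bigl(y\wedge y'\wedge\bigwedge_{j\ne i}x_j\Bigr)\le\sin\theta\;h(y)h(y')\prod_{j\ne i}h(x_j).\]
The heights on the right are bounded, so this is impossible for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lattice}]
Let $U_j\subset S^j$ be the set of lifts of free $j$-tuples of $P$. Clearly $U_1$ is large. If $2\le j\le d$ and $U_{j-1}$ is large, apply Lemma~\ref{single} to $U_{j-1}\times\X^{d-j}$. For the resulting pairs $(x,y)$ we have $(x_1,\dots,x_{j-1},y)\in U_j$, so $U_j$ is large. The free $d$-tuples are exactly those that span ordinary hyperplanes.
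\end{proof}

\section{Structure theorem}\label{structure}

The next lemma is where we need $d\ge4$.

\begin{lemma}\label{quadruples}
Let $Q\subset\RP^r$, $r\ge4$, have $\lesssim n$ points and no heavy $3$-flat. Suppose that $\gtrsim n^3$ planes each contain four points of $Q$ with no three collinear. Then $\gtrsim n$ points of $Q$ have lifts that form a set $X$ with $|X+X|\lesssim n$.
\end{lemma}

\begin{proof}
Choose one such quadruple $(x_0,x_1,x_2,x_3)$ in each plane. Any three entries determine the quadruple. In this proof, a set of quadruples is large if it has $\gtrsim n^3$ elements. Let $q$ be the intersection point of the lines $x_0x_1$ and $x_2x_3$. We claim that
\begin{equation}\label{frozen}
\text{every large set has a large subset on which $q$ is a function of $(x_0,x_1)$.}
\end{equation}
To prove this, we may project generically and assume $r=4$. Suppose that a large set $E$ has no such subset.

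We first show that no hypersurface $Z$ contains $q$ for a large subset of $E$. Otherwise, by the assumption on $E$, the line $x_0x_1$ lies in $Z$ for almost all of that subset. Passing to a further large subset, we may assume for $i=0,1$ that $x_i$ lies in an irreducible variety $V_i$ and almost always avoids each proper subvariety. The $V_i$ are non-degenerate, and the pairs $(x_0,x_1)$ almost always avoid each proper subvariety of $V_0\times V_1$. So the join of $V_0$ and $V_1$ lies in $Z$. By Terracini's lemma, the tangent spaces $T_0,T_1$ at general points $x_0,x_1$ lie in a common hyperplane.

If $\dim V_0\ge2$, then either $V_1\subset T_0$, or the projection of $V_1$ from $T_0$ has zero differential and is constant. In both cases $V_1$ is degenerate. So $V_0$, and similarly $V_1$, is a curve. By the same argument, $T_0$ and $T_1$ are skew.

For almost all of the quadruples, the pair $(x_2,x_3)$ occurs in infinitely many of them. Projection from the line $x_2x_3$ then maps $V_0$ and $V_1$ onto the same plane curve. For all but boundedly many quadruples with this pair, the common image of $x_0$ and $x_1$ is a smooth point of that curve, so $T_0,T_1,x_2,x_3$ lie in a hyperplane. Hence $x_2\in\spn{T_0,T_1}$. This leaves only $o(n)$ choices of $x_2$ for each $(x_0,x_1)$, a contradiction.

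Now partition the multiset of points $q$ by a hypersurface of large constant degree $D$. Almost all of them lie in cells, and each line meets at most $D+1$ cells. So some cell contains $\gtrsim n^3/D^4$ of the points and is met by $N\lesssim n^2/D^3$ of the lines $x_0x_1$ and $x_2x_3$, with constants independent of $D$. For large $D$, the number of these quadruples exceeds any prescribed constant multiple of $N^{3/2}$.

Project generically to $\RP^3$ and dualise. As the planes of the quadruples are distinct, they become distinct intersection points of $N$ lines. Repeatedly remove all lines in a plane or regulus that contains more than $\sqrt N$ of the remaining lines. There are at most $\sqrt N$ steps. By Guth--Katz, the lines that are left have $O(N^{3/2})$ intersection points. A further $O(N^{3/2})$ arise from a line crossing a removed surface that does not contain it. So for a large set of quadruples, both lines are removed in the same step.

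Coplanar dual lines are concurrent before dualising. So on the quadruples removed with planes, $q$ is a function of $(x_0,x_1)$, and these form a null set. Thus some regulus contains $\gtrsim n$ of our lines in one ruling, each meeting two of our lines in the other ruling. Generic projection creates no new intersections. So in $\RP^4$ these $\gtrsim n$ disjoint lines lie in the hyperplane spanned by two skew lines. This hyperplane is heavy, and the contradiction proves \eqref{frozen}.

Return to $\RP^r$, fix lifts $v_i(x_i)$ separately for each position $i$, and write $\sum\lambda_iv_i(x_i)=0$. By \eqref{frozen}, applied to each pair of positions, there is a large set on which every $\lambda_i/\lambda_j$ is a function $f_{ij}(x_i,x_j)$.

Discard the pairs $(x_0,x_1)$ that occur in fewer than $\delta n$ quadruples, for a small constant $\delta$. Some point $x_2^*$ occurs with $\gtrsim n^2$ of the remaining pairs. So on a large set we have $f_{01}=f_{02}(x_0,x_2^*)/f_{12}(x_1,x_2^*)$, and after rescaling the lifts we may take $\lambda_0=\lambda_1=1$. Now $\lambda_2$ is a function of $(x_0,x_2)$ and also of $(x_1,x_2)$. Fixing $x_1$ in the same way shows that on a large set it depends only on $x_2$. The same applies to $\lambda_3$.

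After rescaling again, $\sum v_i(x_i)=0$ has $\gtrsim n^3$ solutions. By Cauchy--Schwarz, the set of lifts $v_0(x)$ has $\gtrsim n^3$ additive quadruples, and the Balog--Szemer\'edi--Gowers theorem gives $X$.
\end{proof}

\begin{lemma}\label{free}
Let $P\subset\RP^d$, $d\ge4$, have $n$ points, no heavy hyperplane, and $o(n^d)$ ordinary hyperplanes. Then for $k\le d-1$, almost every $k$-tuple is free.
\end{lemma}

\begin{proof}
Take the least $k$ for which this fails. Suppose that $k=2$. By Lemma~\ref{light}, $\gtrsim n^2$ lines contain at least three points. So $\gtrsim n^3$ pairs of these lines meet in a point of $P$, and by Lemma~\ref{light} again they span $\gtrsim n^3$ planes. Each of these planes contains four points with no three collinear. Lemma~\ref{quadruples} and Proposition~\ref{lattice} now give $\gtrsim n^d$ ordinary hyperplanes, a contradiction.

Suppose that $k\ge3$. Choose a $(k-3)$-tuple that almost every pair extends to a free tuple, and that a large set of triples extends to a non-free tuple. Project from it. The image $Q\subset\RP^{d-k+3}$ has no heavy $3$-flat, and almost all its pairs are free. By Lemma~\ref{light}, the triples give $\gtrsim n^3$ planes as in Lemma~\ref{quadruples}. The resulting set $X$ contains $\gtrsim n^2$ three-term progressions, and each gives three collinear points of $Q$. This is again a contradiction.
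\end{proof}

\begin{prop}\label{weak}
Under the hypotheses of Lemma~\ref{free}, $P$ differs in $o(n)$ points from a coset.
\end{prop}

\begin{proof}
Project to a plane from a typical $(d-2)$-tuple $z$. By Lemma~\ref{free}, $z$ is free and almost every point has a fibre of size one. An ordinary line through two such image points comes from an ordinary hyperplane. So the image has $o(n^2)$ ordinary lines, and it has no heavy line. By Proposition~\ref{planar}, almost all of $P$ lies on a cone with vertex $\spn z$ over an irreducible cubic.

Let $\gamma$ be an irreducible heavy variety of least dimension. It is non-degenerate and lies in almost all of these cones. If $\dim\gamma\ge2$, choose a plane in its tangent space at a smooth point. For almost all $z$ this plane is disjoint from $\spn z$. The projection of $\gamma$ is then dominant, which is impossible. So $\gamma$ is a curve. Taking $z$ in $(P\cap\gamma)^{d-2}$ and using Section~\ref{curves}, we find that $\deg\gamma=d+1$. By (b) and Fubini's theorem, almost every point of $P$ lies on $\gamma$.

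We record a simple count. Let $W$ be a flat, possibly empty, let $p\notin W$, and suppose that $\dim W+j\le d-1$. Then
\begin{equation}\label{exchange}
p\in\spn{W,x_1,\dots,x_j}\text{ for only $O(n^{j-1})$ tuples from any $O(n)$ points of $\gamma$.}
\end{equation}
Indeed, the first $x_i$ that brings $p$ into the span lies in the proper flat $\spn{W,x_1,\dots,x_{i-1},p}$.

Let $P'$ consist of the points of $P$ that are smooth points of $\gamma$. By \eqref{exchange}, for almost all $d$-tuples of $P'$ the span contains a further point of $P'$. The curve $\gamma$ is elliptic or rational \cite[Proposition~3.2]{LS}. If it were smooth and rational, then projecting from $d-3$ typical points of $P'$ would give a smooth rational space quartic \cite[Lemma~3.7]{LS} with $\gtrsim n^3$ coplanar quadruples on $O(n)$ points. Such a curve carries only $O(n^{8/3})$ of them \cite[Theorem~1.4]{LS3}.

So $\gamma$ is elliptic or singular. Hence $P'$ is in general position, and it spans $K'\binom{|P'|-1}{d-1}$ ordinary hyperplanes with $K'=o(n)$. By \cite[Lemma~4.5]{LS}, such a subset of such a curve differs in $O(dK'+d^2)$ points from a coset, provided that $|P'|\ge C(d^3K'+d^4)$.
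\end{proof}

\section{Extremal configurations}

It remains to count the ordinary hyperplanes of a set that is close to a coset. Recall that $d+1$ smooth points of the curve form a hyperplane section exactly when they sum to zero.

\begin{lemma}\label{count}
Let $P$ have $n$ points and be obtained from a coset by deleting $a$ points and adding $b$ points, where $a+b=o(n)$. Then $P$ spans $(1+o(1))\bigl(1+\frac ad+b\bigr)\binom{n-1}{d-1}$ ordinary hyperplanes.
\end{lemma}

\begin{proof}
Write $N=\binom{n-1}{d-1}$, and let $\gamma$ be the curve. Consider the following families of hyperplanes.
\begin{enumerate}
\item Those containing exactly $d$ points of the coset. They correspond to solutions of $2x_1\oplus x_2\oplus\dots\oplus x_d=0$ in distinct points, so there are $(1+o(1))N$ of them.
\item For each deleted point $p$, those containing $p$ and $d$ other points of the coset. Almost every $(d-1)$-set of the coset determines one, and each arises $d$ times. So there are $(1+o(1))N/d$ of them.
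\item For each added point $p$, those spanned by $p$ and $d-1$ points of the coset, and containing no other point of it.
\end{enumerate}
Each family of the third kind has $(1+o(1))N$ members. For smooth $p\in\gamma$ this follows from the group law, and for the singular point it follows from B\'ezout's theorem. For $p\notin\gamma$, apply (a) of Section~\ref{curves} and the fact that $O(n)$ points on an irreducible plane quartic form $O(n^{11/6})$ collinear triples \cite[Corollary~6.2]{RSZ}.

In each family, any given point other than $p$ lies on $O(n^{d-2})$ members. This is \eqref{exchange}, with $W=\{p\}$ for the last two kinds. For the first kind, take $W$ to be the tangent at $x_1$, and note that a point lies on boundedly many tangents. So only $o(N)$ members of each family contain another added or deleted point. The remaining members are distinct ordinary hyperplanes of $P$.

Conversely, an ordinary hyperplane of $P$ is of one of the first two kinds or contains an added point. Each added point lies on at most $N$ ordinary hyperplanes.
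\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the theorem fails, take an ultraproduct of counterexamples with $c\to0$. Since (i) fails, $n$ is infinite and no hyperplane is heavy. There are $o(n^d)$ ordinary hyperplanes. Proposition~\ref{weak} and Lemma~\ref{count} give $K\ge(1-o(1))(1+a/d+b)$, so (ii) holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take an ultraproduct as before. We may assume that some hyperplane $\Pi$ is heavy. Let $b=|P\setminus\Pi|$. By general position, a point of $P\setminus\Pi$ and $d-1$ points of $P\cap\Pi$ span a hyperplane that is ordinary unless it contains a second point of $P\setminus\Pi$. For each two points of $P\setminus\Pi$, this happens $O(n^{d-2})$ times. So if $b=o(n)$, then $K\ge(1-o(1))b$, as required.

Suppose that $b\gtrsim n$. Then almost all of these hyperplanes contain a second point of $P\setminus\Pi$. After projecting from $d-4$ typical points of $P\cap\Pi$, we may assume $d=4$. Consider the points $w=yy'\cap\Pi$, for distinct $y,y'\in P\setminus\Pi$. They are distinct for distinct pairs, and none is collinear with two points of $P\cap\Pi$. They have $\gtrsim n^4$ incidences with the planes spanned by $P\cap\Pi$, and each lies on at most $n^2$ such planes. So there are $\gtrsim n^2$ points $w$ for which $\gtrsim n$ of the lines $wx$, $x\in P\cap\Pi$, each lie in $\gtrsim n$ such planes.

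By Szemer\'edi--Trotter in the projection from $x$, there are only $O(n)$ such lines through each $x$, and hence $O(n^2)$ in all. By Szemer\'edi--Trotter again, only $O(n)$ points lie on $\gtrsim n$ of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimum}]
Every coset of size $n$ spans $\binom{n-1}{d-1}\pm O_d(n^{\lfloor(d-1)/2\rfloor})$ ordinary hyperplanes, and some such coset spans at most $\binom{n-1}{d-1}$ \cite[Lemmas~5.2 and~5.5]{LS}. A coset has at most $d+1$ points on each hyperplane, so it is one of the sets under consideration. We may therefore apply Theorem~\ref{main} to a minimising set, with $K=1$ and $\eps=1/(2d)$. This gives $a=b=0$.
\end{proof}

\end{document}
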